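\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\NN}{\mathbb N}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ep}{\varepsilon}
\newcommand{\lust}{\mathop{\rm l.u.st.}}

\title{A short construction of subspaces\\
without local unconditional structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Komorowski and
Tomczak-Jaegermann: a Banach space of finite cotype with an unconditional
basis contains either $\ell_2$ or a subspace which has a Schauder basis
and no local unconditional structure. The subspace obtained always has a
2-dimensional unconditional decomposition.
\end{abstract}

\section*{Introduction}

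This note gives a new proof of the main result of Komorowski and
Tomczak-Jaegermann [K-T.1], [K-T.2], stated below as
Theorem~\ref{main}. That result and the dichotomy of Gowers [G] are the
two main ingredients in the solution of the homogeneous space problem.
Our proof is self-contained, apart from the existence of spreading models
and standard estimates for scalar Rademacher sums.

The study of local unconditional structure through 2-dimensional
decompositions goes back to Johnson, Lindenstrauss and Schechtman [J-L-S],
Ketonen [Ke] and Borzyszkowski [B]. In [K-T.1] and [K-T.2], local
unconditional structure is used to produce a block diagonal operator, by
means of $q$-concave lattices and the Khintchine--Maurey inequality. The
operator is then examined in a sum of four spaces carrying four nested
partitions of $\NN$. This construction has two variants, and it is
applied separately in the subsymmetric case and in two other cases.
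A somewhat simplified exposition appears in [T]; we have not been able
to consult it, and our comparisons refer to [K-T.1] and [K-T.2].

Here the operator is replaced by a partition. Given three unconditional
norms, consider the space of triples of vectors with sum zero. If it has
local unconditional structure, then the index set splits into three
parts, and on the $i$-th part the $i$-th norm is dominated by the other
two. This follows from a quadratic identity and requires no cotype. It is
proved in Section~1. In Section~2 we use it, with a single sequence of
finite sets, to show that a space either has the required subspace or
contains every subsymmetric basis whose finite pieces occur uniformly
among its basis vectors. In Section~3 this statement is applied first to
a spreading model and then to $\ell_2$. All bases that occur are
unconditional, so the question of bounded projections, which led to the
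erratum [K-T.2], does not arise.

Several ideas are borrowed. The use of small weights, and of the contrast
between finite sets and sets selecting one point from each of them, comes
from [K-T.1]. Comparing a basis with its spreading model is due to Maurey
and Tomczak-Jaegermann ([K-T.2], Proposition~I). Applying Khintchine's
inequality to vectors and functionals at once, so as to avoid cotype, is
taken from Casazza and Kalton ([C-K], Lemma~3.2), who also use a trace
argument in their Lemma~3.1. Rademacher vectors on an unconditional basis
were used by Tzafriri [Tz] and in [K-T.1].

\section{Notation and a criterion}

Scalars may be real or complex. A basis is \emph{1-unconditional} if the
norm of a vector depends only on the moduli of its coefficients. It is
\emph{1-subsymmetric} if, in addition, the norm is unchanged when the
coefficients are moved by an increasing injection of the indices. For
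finite sets of integers, $A<B$ means $\max A<\min B$.

Let $N,N'$ be norms on finitely supported scalar sequences. We say that
$N\le N'$ \emph{on} a set $S$ if $N(a)\le N'(a)$ for all $a$ supported in
$S$. We write $N\lesssim N'$ on $S$ if $N\le cN'$ on $S$ for some
constant $c$.

For a Banach space $Y$, let $\lust(Y)$ be the infimum of those $\lambda$
for which the inclusion of each finite-dimensional subspace into $Y$
factors as $wu$ through a space with a 1-unconditional basis, with
$\|u\|\,\|w\|\le\lambda$. The space has \emph{local unconditional
structure} if $\lust(Y)<\infty$. Clearly $\lust(Y_0)\le\lust(Y)$ when
$Y_0$ is the range of a norm one projection on $Y$.

Let $R=\sum_k\ep_ka_k$, with independent uniform signs $\ep_k$, and let
$s=(\sum_k|a_k|^2)^{1/2}$. We shall use the classical inequalities
\begin{equation}\label{rad}
\EE|R|\ge \frac{s}{\sqrt3},\qquad
\PP\Bigl(|R|\ge \frac s2\Bigr)\ge\frac3{16},\qquad
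\PP(|R|>\theta s)\le4e^{-\theta^2/2}\quad(\theta\ge0).
\end{equation}
The first two follow from $\EE|R|^4\le3s^4$, by the H\"older and
Paley--Zygmund inequalities. The third is Hoeffding's inequality, applied
to the real and imaginary parts.

\begin{prop}\label{crit}
Let $K$ be a finite set and let $\{x_{i,k}: i=1,2,3,\ k\in K\}$ be a
1-unconditional system of non-zero vectors in a Banach space. Put
$N_i(a)=\|\sum_ka_kx_{i,k}\|$ and
\begin{equation}\label{Y}
Z_k=\Bigl\{\sum_{i=1}^3z_ix_{i,k}:\ z_1+z_2+z_3=0\Bigr\},
\qquad Y=\sum_{k\in K}Z_k .
\end{equation}
If $\lust(Y)<\lambda$, then $K$ can be partitioned into sets
$K_1,K_2,K_3$, possibly empty, such that
\[
N_i\le5\lambda\sum_{l\ne i}N_l\quad\mbox{on }K_i,\qquad i=1,2,3.
\]
\end{prop}

\begin{proof}
Factor the identity of $Y$ through a space with a 1-unconditional basis
and expand in that basis. This gives $f_j\in Y^*$ and $v_j\in Y$ such
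that, for all $y\in Y$ and $y^*\in Y^*$,
\begin{equation}\label{frame}
y=\sum_jf_j(y)v_j,\qquad
\sum_j|f_j(y)|\,|y^*(v_j)|\le\lambda\|y\|\,\|y^*\|.
\end{equation}
Let $x_{i,k}^*\in Y^*$ be the coordinate functionals, let $P_k$ be the
natural projection of $Y$ onto $Z_k$, and set
\[
w_{1,k}=x_{2,k}-x_{3,k},\qquad w_{2,k}=x_{3,k}-x_{1,k},\qquad
w_{3,k}=x_{1,k}-x_{2,k}.
\]

Fix $k\in K$, $f\in Y^*$ and $v\in Y$. Write $c_i=f(w_{i,k})$,
$z_i=x_{i,k}^*(v)$ and $p_i=c_iz_i$. Since $\sum c_i=\sum z_i=0$, we have
$P_kv=z_2w_{1,k}-z_1w_{2,k}$ and $p_3-p_1-p_2=c_1z_2+c_2z_1$. Hence
\[
f(P_kv)^2=(c_1z_2-c_2z_1)^2=(p_3-p_1-p_2)^2-4p_1p_2
=\sum_ip_i^2-2\sum_{i<l}p_ip_l ,
\]
and so $|f(P_kv)|\le|p_1|+|p_2|+|p_3|$. Putting
$d_{i,k}=\sum_j|f_j(w_{i,k})|\,|x_{i,k}^*(v_j)|$, we obtain
\[
2=\mathop{\rm tr}P_k=\sum_jf_j(P_kv_j)\le d_{1,k}+d_{2,k}+d_{3,k}.
\]
Assign each $k$ to one set $K_i$ for which $d_{i,k}\ge2/3$.

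Let $a$ be supported in $K_i$. Choose $b$ in the unit ball of the norm
dual to $N_i$ with $\sum_k|a_kb_k|=N_i(a)$. For independent random signs
$\ep_k,\ep_k'$ consider
\[
y=\sum_k\ep_ka_kw_{i,k},\qquad y^*=\sum_k\ep_k'b_kx_{i,k}^* .
\]
By unconditionality, $\|y\|\le\sum_{l\ne i}N_l(a)$ and $\|y^*\|\le1$.
The Cauchy--Schwarz inequality and the first estimate in (\ref{rad})
give, for each $j$,
\[
\sum_k|a_kf_j(w_{i,k})|\,|b_kx_{i,k}^*(v_j)|
\le3\,\EE\bigl(|f_j(y)|\,|y^*(v_j)|\bigr).
\]
Summing over $j$ and using (\ref{frame}), we conclude that
\[
\frac23N_i(a)\le\sum_k|a_kb_k|\,d_{i,k}
\le3\lambda\sum_{l\ne i}N_l(a).\qedhere
\]
\end{proof}

\section{The general construction}

Call a Banach space \emph{bad} if it has an unconditional decomposition
into 2-dimensional subspaces but has no local unconditional structure.
This property is invariant under isomorphisms. A bad space has a Schauder
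basis, obtained by listing Auerbach bases of the successive summands.

\begin{thm}\label{general}
Let $\{e_k\}$ be a normalized 1-unconditional basis of $X$, and let
$\{h_k\}$ be a normalized 1-subsymmetric basis of some Banach space. Put
$F(a)=\|\sum a_ke_k\|$ and $H(a)=\|\sum a_kh_k\|$. Assume that for some
$D\ge1$ there are arbitrarily large finite sets on which
\begin{equation}\label{model}
D^{-1}H\le F\le DH .
\end{equation}
Then either $X$ has a bad subspace, or some block basis of $\{e_k\}$ is
equivalent to $\{h_k\}$.
\end{thm}

\begin{proof}
Call a finite set on which (\ref{model}) holds a \emph{model set}, and
call $S\subset\NN$ \emph{thick} if it contains arbitrarily large model
sets. Subsets of model sets are model sets, so a thick set remains thick
when finitely many points are removed. By hypothesis $\NN$ is thick.
Suppose that $X$ has no bad subspace.

\medskip\noindent{\bf Step 1: a partition.}
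Consider the spaces (\ref{Y}) in which the $x_{i,k}$ are positive
multiples of distinct basis vectors. There is an integer $\lambda\ge1$
such that all those supported beyond $\lambda$ satisfy
$\lust(Y)<\lambda$. Otherwise we could choose such spaces $Y_n$ with
successive supports and $\lust(Y_n)\ge n$. Their planes $Z_k$, being
disjointly supported, would form an unconditional decomposition of their
closed span. Each $Y_n$ would be 1-complemented in this span, which
would therefore be bad. Discard the first $\lambda$ basis vectors, and
set $C=5\lambda D$.

Now suppose we are given finite sets
\begin{equation}\label{sets}
B_1<A_1<B_2<A_2<\ldots,\qquad |A_m|=|B_m|,\quad A_m\mbox{ a model set},
\end{equation}
and positive numbers $\alpha,\beta,t_1,t_2,\ldots$ Let $\sigma$ be the
increasing bijection from $A=\bigcup A_m$ onto $\bigcup B_m$. For $a$
supported in $A$, put
\[
G(a)=\Bigl\|\sum_mt_m\sum_{k\in A_m}a_ke_{\sigma(k)}\Bigr\|.
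\]
We claim that $A$ has a partition into sets $K_F,K_G,K_H$ such that
\begin{equation}\label{three}
\begin{aligned}
\alpha F&\le C(G+\beta H)&&\mbox{on }K_F,\\
G&\le C(\alpha F+\beta H)&&\mbox{on }K_G,\\
\beta H&\le C(\alpha F+G)&&\mbox{on }K_H.
\end{aligned}
\end{equation}
Indeed, let $K=A_1\cup\ldots\cup A_n$, and let $\tau$ be an increasing
bijection from $K$ onto a model set lying beyond $K$. Apply
Proposition~\ref{crit} to
\[
x_{1,k}=\alpha e_k,\qquad x_{2,k}=t_me_{\sigma(k)},\qquad
x_{3,k}=\beta e_{\tau(k)}\qquad(k\in A_m,\ m\le n).
\]
Here $N_1=\alpha F$, $N_2=G$ and $D^{-1}\beta H\le N_3\le D\beta H$, so
we get a partition of $K$ satisfying (\ref{three}). Pass to a subsequence
of the integers $n$ along which each $k\in A$ eventually stays in the
same part. The limiting partition satisfies (\ref{three}), since only
finitely supported vectors are involved.

\medskip\noindent{\bf Step 2: every thick set $S$ has an infinite subset
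on which $F\lesssim H$.}
We may assume that $F\lesssim H$ fails on every tail of $S$. Then we can
choose sets (\ref{sets}) inside $S$ so that each $B_m$ supports a vector
$b_m$ with $F(b_m)>4^mH(b_m)$. Apply Step~1 with
\[
t_m=2^{-m},\qquad\alpha=1,\qquad\beta=3C .
\]
The third inequality in (\ref{three}) fails for every unit vector, so
$K_H=\emptyset$. The vector $a=b_m\circ\sigma$ is supported in $A_m$ and
satisfies $G(a)>2^mH(a)$. On the other hand, $A_m\subset K_G$ would give
$G(a)\le C(D+3C)H(a)$. Therefore $A_m$ meets $K_F$ for all large $m$.

Let $L$ consist of one point of $A_m\cap K_F$ for each such $m$. For $a$
supported in $L$, the triangle inequality gives
$G(a)\le\max_k|a_k|\le H(a)$. Thus $F\le C(1+3C)H$ on $L$, by
(\ref{three}).

\medskip\noindent{\bf Step 3: the block basis.}
By Step~2, $F\lesssim H$ on some infinite set $L_0$. If also
$H\lesssim F$ on a tail of $L_0$, then a subsequence of $\{e_k\}$ is
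equivalent to $\{h_k\}$ and we are done. Otherwise choose new sets
(\ref{sets}) so that $B_m\subset L_0$ and $B_m$ supports a vector $b_m$
with $H(b_m)>mF(b_m)$. Apply Step~1 with
\[
t_m=1,\qquad\alpha=\frac1{2C},\qquad\beta=\frac{\alpha}{2CD}.
\]
Since $\sigma(A)\subset L_0$ and $\{h_k\}$ is subsymmetric, $G\lesssim H$
on $A$. Since $C(\alpha+\beta)<1$, unit vectors show that
$K_G=\emptyset$.

On $A_m\cap K_F$, (\ref{three}) and (\ref{model}) give
$\alpha F\le CG+\frac\alpha2F$, whence $H\le DF\le4C^2D\,G$. On
$A_m\cap K_H$ the triangle inequality gives $H\le n_mG$, where
$n_m=|A_m\cap K_H|$. Consequently
\[
H\le(4C^2D+n_m)\,G\quad\mbox{on }A_m .
\]
Testing this on $b_m\circ\sigma$, we find $n_m>m-4C^2D$. So $K_H$ is
thick.

By Step~2 again, $F\lesssim H$ on an infinite set $L\subset K_H$. We may
assume that $L$ meets each $A_m$ at most once. Together with the third
inequality in (\ref{three}), this yields
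\[
H\lesssim F+G\lesssim H\quad\mbox{on }L .
\]
The norm of $\sum_{k\in L}a_k(e_{\sigma(k)}+e_k)$ lies between
$\frac12(F(a)+G(a))$ and $F(a)+G(a)$. Hence the block basis
$\{e_{\sigma(k)}+e_k\}_{k\in L}$ is equivalent to $\{h_k\}_{k\in L}$, and
so to $\{h_k\}$.
\end{proof}

\section{Application to spaces with an unconditional basis}

We can now prove Theorem~3.1 of [K-T.1] and [K-T.2].

\begin{thm}\label{main}
Suppose that a Banach space $X$ has an unconditional basis, has cotype
$r<\infty$, and contains no isomorphic copy of $\ell_2$. Then some
subspace $Y$ of $X$ has a Schauder basis and fails to have local
unconditional structure. Moreover, $Y$ can be chosen with a
2-dimensional unconditional decomposition.
\end{thm}

To use Theorem~\ref{general} with $\ell_2$, we need an unconditional
sequence with long Euclidean pieces. In a subsymmetric space the usual
Rademacher vectors provide one.

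\begin{lemma}\label{euclid}
Let $U$ be a space of cotype $r<\infty$ with a 1-subsymmetric basis
$\{h_j\}$. Then $U$ contains an isomorphic copy of a space $E$ with a
normalized 1-unconditional basis which, for every $n$, has $n$ members
isometrically equivalent to the unit vector basis of $\ell_2^n$.
\end{lemma}

\begin{proof}
Fix sets $J_1<J_2<\ldots$ with $|J_n|=2^n$, and put
$\gamma_n=\|\sum_{j\in J_n}h_j\|^{-1}$. For a finitely supported array
$a=(a_{n,l})_{1\le l\le n}$, let $s_n=(\sum_l|a_{n,l}|^2)^{1/2}$. For a
sequence $I=(I_n)$ of sets $I_n\subset J_n$, let
\[
v(I)=\sum_n\gamma_ns_n\sum_{j\in I_n}h_j .
\]
By subsymmetry, $\|v(I)\|$ depends only on the cardinalities $|I_n|$.
Write $v=v((J_n))$, and let $E$ be the completion of the arrays in the
norm $\|a\|_E=\|v\|$. Its unit vector basis, ordered row by row, has the
stated properties.

Identify $J_n$ with $\{-1,1\}^n$, with coordinates $\ep_l(j)$, and set
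\[
R_n(j)=\sum_{l=1}^na_{n,l}\ep_l(j),\qquad
x=\sum_n\gamma_n\sum_{j\in J_n}R_n(j)h_j .
\]
The map $a\mapsto x$ is linear, so it suffices to compare $\|x\|$ with
$\|v\|$.

Let $I_n=\{j\in J_n:|R_n(j)|\ge s_n/2\}$. By (\ref{rad}),
$|I_n|\ge|J_n|/6$, so $J_n$ is a union of six sets of cardinality
$|I_n|$. Therefore
\[
\|v\|\le6\|v(I)\|\le12\|x\| .
\]

For $q=0,1,\ldots$ let $I_n^q=\{j\in J_n:|R_n(j)|>3qs_n\}$. By
(\ref{rad}), $|I_n^q|\le2^{-q}|J_n|$, so $J_n$ contains $2^q$ disjoint
sets of cardinality $|I_n^q|$. Thus $v$ has $2^q$ disjointly supported
restrictions, each of norm $\|v(I^q)\|$. The cotype inequality, with
constant $C_r$, and unconditionality give
$2^{q/r}\|v(I^q)\|\le C_r\|v\|$. Since $|x|\le3\sum_qv(I^q)$
coordinatewise,
\[
\|x\|\le3C_r\sum_{q\ge0}2^{-q/r}\,\|v\|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $X$ has no bad subspace. After renorming, its basis is
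normalized and 1-unconditional. By the theorem of Brunel and Sucheston
[B-S], the basis has a subsequence $\{e_k\}$ for which the limit
\[
\Bigl\|\sum_{k=1}^na_kh_k\Bigr\|
=\lim_{\substack{m_1\to\infty\\ m_1<\ldots<m_n}}
\Bigl\|\sum_{k=1}^na_ke_{m_k}\Bigr\|
\]
exists for all $n$ and all scalars $a_k$. This defines a normalized
1-subsymmetric basis $\{h_k\}$ of a space $U$. For fixed $n$ the
convergence is uniform on bounded sets of coefficients, so (\ref{model})
holds with $D=2$ on arbitrarily large sets.

By Theorem~\ref{general}, $U$ embeds into $X$. In particular $U$ has
cotype $r$, so the space $E$ of Lemma~\ref{euclid} also embeds into $X$
and has no bad subspace. Theorem~\ref{general}, applied to $E$ and the
unit vector basis of $\ell_2$, now shows that $E$ contains $\ell_2$.
This contradicts the assumption on $X$.
\end{proof}

\noindent{\bf Remark.}
Cotype was used only in Lemma~\ref{euclid}. Both that lemma and the
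spreading model can be replaced by Krivine's theorem [Kr], whose
relevance is pointed out at the end of [K-T.2]. It gives
$p\in[1,\infty]$ such that the basis of $X$ has, for every $n$, a block
sequence of length $n$ which is 2-equivalent to the unit vector basis of
$\ell_p^n$. Dropping initial terms, we can arrange such sequences
successively into one block basis. If $X$ has no bad subspace,
Theorem~\ref{general} then shows that $X$ contains $\ell_p$ (or $c_0$, if
$p=\infty$). That space contains the $\ell_p$-sum (respectively, the
$c_0$-sum) of the spaces $\ell_2^n$, and a second application of
Theorem~\ref{general} yields $\ell_2$. This recovers
Theorem~\ref{main} without the cotype assumption, the form in which it
is quoted in [C-K].

\end{document}
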